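# A short proof of the item-level to user-level reduction in differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghazi, Kamath, Kumar, Manurangsi, Meka and Zhang showed that any item-level differentially private algorithm can be made user-level private, saving a factor of about $\sqrt m$ in the number of users when each user holds $m$ samples. We give a short, self-contained proof of their theorem, with slightly better parameters. One convexity inequality replaces their robust concentration inequality, and a metric on output distributions shortens the rest of the argument.

## 1. Introduction

### Setting

There are $n$ users, each holding $m$ items from a universe $Z$. As in [7], the output set $O$ is finite. We write $A(x)$ for the output *distribution* of an algorithm $A$ on input $x$.

Write $P\approx_{a,b}Q$ if $P(S)\le e^aQ(S)+b$ and $Q(S)\le e^aP(S)+b$ for all $S\subseteq O$. This relation is preserved by averaging and by randomized post-processing. An algorithm is *$(a,b)$-item-DP* if $A(x)\approx_{a,b}A(x')$ whenever $x,x'$ differ in one item. It is *$(a,b)$-user-DP* if this holds whenever they differ in the items of one user.

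A task assigns a set of correct outputs to each valid distribution $D$ on $Z$. Let $n_m(\varepsilon,\delta;\gamma)$ be the least number of users with which an $(\varepsilon,\delta)$-user-DP algorithm is correct with probability at least $\gamma$, on i.i.d. items from any valid $D$.

### Previous results

Ghazi, Kumar and Manurangsi [8] and Bun et al. [2] gave generic user-level algorithms when each user has enough samples to solve the task alone. The main theorem of [7] covers every $m$.

**Theorem (Ghazi et al. [7]).** *For every task, every $\gamma>0$, every $m$, and all sufficiently small $\varepsilon,\delta>0$,*
$$
n_m(\varepsilon,\delta;\gamma-o(1))\le\widetilde O\left(\frac{\log(1/\delta)}{\varepsilon}+\frac{n_1(\varepsilon',\delta';\gamma)}{m}\right),
$$
*where*
$$
\varepsilon'=\frac{\varepsilon^2}{\log(1/\delta)\sqrt{m\log(m/\delta)}},\qquad
\delta'=\Theta\left(\frac{\varepsilon\delta}{m\log(1/\delta)}\right).
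$$

In their proof the $o(1)$ term is $0.1/(nm)$, where $n$ is the number of users.

The hardest step is to show that an approximately private algorithm has nearly the same output distribution on most i.i.d. inputs. Earlier work had shown this for pure privacy [4] and in one-sided forms [14, 2]. Later work [12] improves the related problem of privately evaluating real-valued functions. I know of no proof of the theorem other than the one in [7].

### The result proved here

**Theorem 1.** *Let $0<\varepsilon\le 1/2$, $0<\delta\le1/3$ and $1\le\lambda\le m$. Put*
$$
L=\ln\frac1\delta,\qquad k=\Big\lceil\frac{4L}{\varepsilon}\Big\rceil,\qquad
\varepsilon_0=\frac{\varepsilon^2}{L\sqrt{m\lambda}},\qquad
\delta_0=\frac{\varepsilon\delta}{Lm}.
$$
*Let $A$ be an $(\varepsilon_0,\delta_0)$-item-DP algorithm on $N\ge1$ items. Then there is an $(\varepsilon,\delta)$-user-DP algorithm $M$ on*
$$
n=2k+\Big\lceil 10^4\,\frac Nm\sqrt{\ln(k+N/m)}\Big\rceil
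$$
*users with the following property. For every $D$, the output laws of $M$ and $A$ on i.i.d. items from $D$ are within total variation distance $n^{-k\lambda}$.*

To recover the theorem of [7], take $\lambda=\ln(em)$, $\delta'=\delta_0$ and $N=n_1(\varepsilon',\delta';\gamma)$. Since $\lambda\le\ln(m/\delta)$, we have $\varepsilon'\le\varepsilon_0$. The loss in success probability is at most $n^{-k\lambda}\le(nm)^{-k}\le0.1/(nm)$.

Taking $\lambda=1$ instead removes the factor $\sqrt{\log(m/\delta)}$ from $\varepsilon'$, with loss at most $n^{-k}$. As in [7], the reduction is not computationally efficient, and we leave open whether $\varepsilon^2$ can be replaced by $\varepsilon$.

### What is new

The main contribution is the proof. We keep the plan of [7]: subsample, show that typical data are stable under deleting a few users, and test stability privately. We replace each of its three technical parts.

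| Part | Proof in [7] | Proof here |
|---|---|---|
| Closeness on average | A new robust McDiarmid inequality, proved with three auxiliary lemmas and a recursively built surrogate function | A convex function lies below its chord (Lemma 2) |
| Closeness with high probability | Talagrand's inequality, group privacy, an approximate triangle inequality and a case split | The ordinary McDiarmid inequality, applied to a distance |
| Privacy | A truncated Laplace radius, two random subsets, a shift of the radius and a separate analysis of failure | One biased coin and the triangle inequality |

Several ingredients have precedents.

- Lemma 2 combines Hoeffding's chord argument [9] with Lindeberg's replacement method. It compares the algorithm with randomized response, as is done for composition in [10] and for auditing in [15].
- The shift by $\delta/(e^\varepsilon-1)$ in our metric underlies the usual group privacy bound. For metric formulations of privacy, see [3].
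- The mechanism is a form of propose-test-release [6]. It uses the stable subsets of Kohli and Laskowski [11], the size of a largest stable subset as in [12], and a coin similar to that of [5].

Apart from the two closure properties of $\approx$ above, we quote only one result.

**McDiarmid's inequality [13].** *Let $g$ be a function of $r$ independent random variables that changes by at most $\theta$ when one variable changes. Then $\Pr[g\ge\mathbb Eg+u]\le\exp(-2u^2/(r\theta^2))$ for all $u>0$.*

## 2. Approximate privacy as a metric

Fix $\varepsilon,\delta$ as in Theorem 1 and put $c=\delta/(e^\varepsilon-1)$. For distributions $P,Q$ on a finite set, define
$$
d(P,Q)=\max_S\big|\ln(P(S)+c)-\ln(Q(S)+c)\big|.
$$
This is a sup-norm distance, so it satisfies the triangle inequality. Rearranging $P(S)+c\le e^\tau(Q(S)+c)$ gives
$$
d(P,Q)\le\tau\iff P\approx_{\tau,\;c(e^\tau-1)}Q. \tag{1}
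$$
Hence post-processing does not increase $d$. Also, $(\varepsilon,\delta)$-privacy says exactly that $d\le\varepsilon$ on neighbouring inputs.

We will bound $d$ by a quantity that is a sum over outputs. For $u,v,\tau\ge0$, let $\Delta_\tau(u,v)$ be the distance from $u$ to the interval $[e^{-\tau}v,e^\tau v]$. Put
$$
\Delta_\tau(P,Q)=\sum_o\Delta_\tau(P(o),Q(o)).
$$
Applying the definition of $\approx_{a,b}$ to the events $\{P>e^aQ\}$ and $\{Q>e^aP\}$ gives
$$
P\approx_{a,b}Q\implies\Delta_a(P,Q)\le2b. \tag{2}
$$
Conversely, with $H=\Delta_\tau(P,Q)$, every event satisfies $P(S)\le e^\tau(Q(S)+H)$ and $Q(S)\le e^\tau(P(S)+H)$. So $P(S)+c$ and $Q(S)+c$ are within a factor $e^\tau(1+H/c)$ of each other, and
$$
d(P,Q)\le\tau+\Delta_\tau(P,Q)/c. \tag{3}
$$

## 3. A private algorithm is close to its average

**Lemma 2.** *Let $C$ be $(a,b)$-item-DP on $r\ge1$ items, with $a>0$. Let $Y\sim D^r$ and $Q=\mathbb E\,C(Y)$. For every $\eta\ge ra^2$,*
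$$
\mathbb E\,\Delta_\eta(C(Y),Q)\le2e^{-\eta^2/(8ra^2)}+4rb.
$$

The idea is to reveal the items one at a time, and replace the effect of each by an independent random factor $e^{\pm a}$. By convexity, each replacement costs at most $4b$.

*Proof.* Let $P_i=\mathbb E[C(Y)\mid Y_1,\dots,Y_i]$, so that $P_0=Q$ and $P_r=C(Y)$. Averaging the privacy guarantee over a fresh copy of $Y_i$ and over $Y_{i+1},\dots,Y_r$ gives $P_i\approx_{a,b}P_{i-1}$.

Let $\xi_1,\dots,\xi_r$ be independent of each other and of $Y$. Each equals $e^a$ with probability $1/(1+e^a)$ and $e^{-a}$ otherwise, so $\mathbb E\xi_i=1$. Put $W=\xi_1\cdots\xi_r$.

Fix an output $o$, write $p_i=P_i(o)$, and define
$$
h_i=\mathbb E\,\Delta_\eta(p_i\,\xi_{i+1}\cdots\xi_r,\;p_0),\qquad 0\le i\le r.
$$
To compare $h_i$ with $h_{i-1}$, let $\psi(u)=\mathbb E\,\Delta_\eta(u\,\xi_{i+1}\cdots\xi_r,\,p_0)$. Then
$$
h_i=\mathbb E\psi(p_i),\qquad h_{i-1}=\mathbb E\psi(p_{i-1}\xi_i).
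$$
Distance to an interval is convex and 1-Lipschitz, and the product of the $\xi$'s is positive with mean one. So $\psi$ is convex and 1-Lipschitz.

Condition on $Y_1,\dots,Y_{i-1}$. Let $\ell$ be the affine function that agrees with $\psi$ at the two points $e^{\pm a}p_{i-1}$, taking $\ell$ constant if $p_{i-1}=0$. We have $\psi\le\ell$ between these points, and both functions are 1-Lipschitz. Therefore
$$
\psi(p_i)\le\ell(p_i)+2\Delta_a(p_i,p_{i-1}).
$$
The variables $p_i$ and $p_{i-1}\xi_i$ both have conditional mean $p_{i-1}$. So $\ell(p_i)$ has the same conditional mean as $\ell(p_{i-1}\xi_i)=\psi(p_{i-1}\xi_i)$. Taking expectations,
$$
h_i\le h_{i-1}+2\,\mathbb E\Delta_a(p_i,p_{i-1}).
$$
Sum over $i$ and over $o$. Since $h_0=Q(o)\,\mathbb E\Delta_\eta(W,1)$, inequality (2) gives
$$
\mathbb E\,\Delta_\eta(C(Y),Q)\le\mathbb E\Delta_\eta(W,1)+4rb.
$$

It remains to bound the first term. Weighting the law of $\xi_i$ by $\xi_i$ gives the law of $1/\xi_i$. Hence
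$$
\mathbb E\Delta_\eta(W,1)\le\mathbb E\big[W\mathbf 1_{W>e^\eta}\big]+\Pr[W<e^{-\eta}]=2\Pr[-\ln W>\eta].
$$
The variable $-\ln W$ is a sum of $r$ independent terms $\pm a$, and its mean is $ra\tanh(a/2)\le ra^2/2\le\eta/2$. McDiarmid's inequality bounds the last probability by $e^{-\eta^2/(8ra^2)}$. ∎

## 4. Proof of Theorem 1

Put $s=n-2k$ and $\eta=\varepsilon/32$. The assumed ranges of $\varepsilon$ and $\delta$ give
$$
9\le k\le5L/\varepsilon,\qquad \delta\le64c\eta,\qquad \ln(1+1/c)\le L. \tag{4}
$$

### Step 1. Subsampling

Let $B$ take $sm$ items and run $A$ on $N$ of them, drawn without replacement and in random order. Then $B$ is symmetric in its items, and on i.i.d. items it has the same output law as $A$.

With $v=k+N/m\ge9$ we have $n\le10^4v^2\le v^7$. So the sampling rate satisfies
$$
q:=\frac N{sm}\le\frac1{10^4\sqrt{\ln v}}\le\frac1{2560\sqrt{\ln n}}.
$$

The algorithm $B$ is $(2q\varepsilon_0,q\delta_0)$-item-DP. This is standard [1], and we recall the argument. Let $y,y'$ differ in position $j$, and fix an event $S$. Let $\alpha,\alpha'$ be its probabilities on $y,y'$ given that $j$ is drawn. Let $\beta$ be its common probability given that $j$ is not drawn, and put $w=\min(\alpha',\beta)\le B(y')(S)$. Changing item $j$, or exchanging it for a random undrawn item, changes one input of $A$. Thus $\alpha\le e^{\varepsilon_0}w+\delta_0$, and
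$$
B(y)(S)-B(y')(S)=q(\alpha-\alpha')\le q(\alpha-w)\le2q\varepsilon_0\,B(y')(S)+q\delta_0 .
$$

By (4) and the bound on $q$, it follows that $B$ is $(a,b)$-item-DP with
$$
a=\frac{\eta}{8k\sqrt{m\lambda\ln n}},\qquad b=\frac{c\eta}{8km\sqrt{\ln n}}. \tag{5}
$$

### Step 2. The mechanism

As $p$ goes from $0$ to $1$, the function $\ln(p+c)-\ln(1-p+c)$ increases continuously by a total of $2\ln(1+1/c)\le k\varepsilon/2$. Choose $1=\pi_0>\pi_1>\dots>\pi_k=0$ that cut this increase into $k$ equal parts, and put $\pi_t=0$ for $t>k$.

Both $\ln(p+c)$ and $-\ln(1-p+c)$ are increasing, so each changes by at most $\varepsilon/2$ between consecutive points. That is,
$$
d\big(\mathrm{Ber}(\pi_t),\mathrm{Ber}(\pi_{t+1})\big)\le\varepsilon/2\qquad\text{for all }t\ge0. \tag{6}
$$

Write $x_T$ for the items of the users in $T$. Call $U\subseteq[n]$ *stable* for $x$ if
$$
d\big(B(x_T),B(x_{T'})\big)\le\varepsilon/4\qquad\text{for all }s\text{-element sets }T,T'\subseteq U.
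$$
Stability of $U$ depends only on $x_U$ and passes to subsets. Every $s$-element set is stable. Fix any default output $o_0\in O$.

> **Mechanism $M(x)$.** Find a largest stable set $U$, breaking ties lexicographically. Let $t=n-|U|$, and let $T$ be the first $s$ users of $U$. With probability $\pi_t$, output a sample from $B(x_T)$. Otherwise output $o_0$.

### Step 3. Privacy

Let $x,x'$ differ in user $i$. Let $U,t,T$ and $U',t',T'$ be the choices made on these inputs, and assume by symmetry that $t\le t'$. The set $U\setminus\{i\}$ is stable for $x'$, so $t'\le t+1$.

Let $R$ be the distribution that samples from $B(x_T)$ with probability $\pi_{t'}$ and otherwise outputs $o_0$. It differs from $M(x)$ only in the coin. By (6) and post-processing, $d(M(x),R)\le\varepsilon/2$.

If $t'\ge k$, then $\pi_{t'}=0$ and $R=M(x')$. Otherwise $t+t'+1\le2k$, so $(U\cap U')\setminus\{i\}$ contains an $s$-element set $J$. Since $x_J=x'_J$, post-processing and stability give
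$$
d(R,M(x'))\le d\big(B(x_T),B(x_J)\big)+d\big(B(x'_J),B(x'_{T'})\big)\le\varepsilon/2 .
$$
In both cases $d(M(x),M(x'))\le\varepsilon$. By (1), $M$ is $(\varepsilon,\delta)$-user-DP.

### Step 4. Accuracy

Let $X\sim D^{nm}$. Whenever $[n]$ is stable for $X$, we have $M(X)=B(X_{[s]})$. The average of $B(X_{[s]})$ over $X$ is the output law of $A$ on i.i.d. items. So it suffices to show that $[n]$ is unstable with probability at most $n^{-k\lambda}$.

Fix distinct $s$-element sets $T,T'$ and condition on $X_{T\cap T'}$. Put $r=m|T\setminus T'|\le2km$, and for $y\in Z^r$ define
$$
C(y)=B(X_{T\cap T'},y),\qquad Q=\mathbb E_{Y\sim D^r}C(Y),\qquad g(y)=d(C(y),Q).
$$
The algorithm $C$ is $(a,b)$-item-DP. From (4) and (5),
$$
ra^2\le\frac{\eta^2}{32k\lambda\ln n}\le\eta,\qquad 4rb\le c\eta,\qquad 2n^{-4k}\le\frac{\delta}{64}\le c\eta .
$$
So (3) and Lemma 2 give
$$
\mathbb Eg(Y)\le\eta+\frac{2n^{-4k}+4rb}{c}\le3\eta .
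$$

Since $\lambda\le m$, we have $b\le ca\le c(e^a-1)$. By (1) and the triangle inequality, changing one item of $y$ changes $g(y)$ by at most $a$. McDiarmid's inequality now gives
$$
\Pr[g(Y)>4\eta]\le e^{-2\eta^2/(ra^2)}\le n^{-64k\lambda}.
$$

By the symmetry of $B$, we have $B(X_T)=C(X_{T\setminus T'})$ and $B(X_{T'})=C(X_{T'\setminus T})$. Both arguments of $C$ have conditional law $D^r$. So, except with probability at most $2n^{-64k\lambda}$,
$$
d\big(B(X_T),B(X_{T'})\big)\le g(X_{T\setminus T'})+g(X_{T'\setminus T})\le8\eta=\varepsilon/4 .
$$
There are at most $\frac12\binom n{2k}^2\le\frac12n^{4k}$ pairs $\{T,T'\}$. By a union bound, $[n]$ is unstable with probability at most $n^{4k-64k\lambda}\le n^{-k\lambda}$. This proves Theorem 1. ∎
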